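# Typical projections of base-$b$ Cantor sets contain intervals: the sharp threshold for multigeometric Cantorvals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal X\subset\mathbb R^d$ be a self-similar set with an integer base, integer digits and dimension greater than $1$. We prove that $\langle k,\mathcal X\rangle$ contains an interval for a density-one set of $k\in\mathbb Z^d$, and for an open dense set of $k\in\mathbb R^d$. This determines the topological type of almost all the multigeometric subsum sets studied by Pratsiovytyi, Vynnyshyn and Vynnyshyn, outside the critical case. It also proves the open-and-dense form of Palis's conjecture for sums $A+tA'$ of Cantor sets with integer digits in a common integer base.

## 1. Introduction

For a finite list $a=(a_i)$ of real digits and $0<q<1$, put
$$K(a;q)=\Big\{\sum_{j\ge1}a_{i_j}q^j\Big\}.$$
The set $E(k_1,\dots,k_m;q)$ of subsums of a multigeometric series is the case where $a$ lists the $2^m$ subset sums of the $k_i$. By the Guthrie–Nymann theorem [GN], it is a finite union of intervals, a Cantor set, or a Cantorval. Kakeya's criterion recognizes finite unions, so the real problem is to know when there is an interval.

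For integers $k_i$ and $q=1/b$, the source paper [PVV] decides this for one series at a time, using a graph that depends on the series. It does not say what the answer usually is. If $2^m<b$, a dimension count rules out intervals. We show that if $2^m>b$, there is almost always an interval.

### Previous results

- Sufficient conditions for an interval are known when the digits contain a long progression or have small gaps [BFS, BBFS], or contain a complete residue system modulo $b$ [Ba].
- Above the dimension threshold, *positive measure* is known for typical real parameters, by Marstrand's theorem and its refinements [BBFS, SS].
- The general almost-everywhere theorems giving *intervals* need twice the threshold. They require dimension greater than $2$ for projections [PS], and $Mq^2>1$ for $M$ freely chosen digits [FF].
- Palis conjectured that a generic sum of dynamically defined Cantor sets either has measure zero or contains an interval. Moreira and Yoccoz [MY] proved this using nonlinear perturbations. Takahashi [Ta] treated homogeneous affine sets, with perturbations that have more freedom than a fixed affine family allows.

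To my knowledge, neither conclusion of the following theorem was known. References are cited from memory.

### New results

Fix an integer $b\ge2$ and a finite set $F\subset\mathbb Z^d$, and let
$$\mathcal X=\Big\{\sum_{j\ge1}b^{-j}f_j:\ f_j\in F\Big\}.$$
Then $\langle t,\mathcal X\rangle=K(a;1/b)$ with $a=(\langle t,f\rangle)_{f\in F}$. Call $t\in\mathbb R^d$ **stable** if $K(a';q)$ contains an interval for all $(a',q)$ in some neighbourhood of $(a,1/b)$. The stable vectors form an open set that is invariant under nonzero scalings.

**Theorem.** *If $\dim_H\mathcal X>1$, then*
$$\lim_{M\to\infty}\frac{\#\{k\in\mathbb Z^d\cap[-M,M]^d:\ k\text{ is stable}\}}{(2M+1)^d}=1 .$$
*Consequently, the stable vectors form an open dense subset of $\mathbb R^d$.*

The threshold is sharp. Below dimension $1$ all projections are null. The four-corner set has dimension $1$ and no stable vector, since almost all its projections are null.

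**Corollary A (multigeometric series).** *Fix $m\ge1$ and $b\ge2$, and consider $E(k_1,\dots,k_m;1/b)$.*

1. *If $2^m<b$, it is always a Cantor set.*
2. *If $2^m>b$, it contains an interval for a density-one set of $k\in\mathbb N^m$, and for an open dense set of $k\in(0,\infty)^m$.*
3. *If $2^m>b$, the set of $k\in\mathbb N^m$ giving a Cantorval has a density. It equals the volume of the explicit set $\mathcal C_{m,b}$ defined in §8, and is positive exactly when $b>m+1$.*

**Corollary B (one extra digit suffices).** *If $M\ge b+1$, then $K(a;1/b)$ contains an interval for a density-one set of $a\in\mathbb Z^M$ and for an open dense set of $a\in\mathbb R^M$.*

**Corollary C (Palis's conjecture in a common integer base).** *Let $A,A'$ be self-similar sets with ratio $1/b$ and integer digits, with $\dim_HA+\dim_HA'>1$. Then $A+tA'$ contains an interval for an open dense set of $t\in\mathbb R$.*

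I do not prove the corresponding statements for Lebesgue-almost every real parameter.

### Method

We run a Markov chain on the integer carries that underlie the graph of [PVV]. There are essentially $O(|k|)$ carries, so the information the chain retains about its starting point eventually almost stops decreasing. At that stage, going back and then forward along the chain produces a nondegenerate random walk on a torus. This forces a single carry to have very many descendants, and a covering argument then gives an interval.

The covering argument is a form of the recurrent compact sets of [MY]. Summing entropy over scales follows [HS], and smoothing by the central limit theorem follows [Ho]. The averaging in Lemma 1 is Kaufman's method. The proof of the Theorem quotes only textbook results.

**Notation.** We write $\mathcal L$ for the law of a random variable and $\|\cdot\|$ for the $L^1$ or total variation norm. For two joint laws $\lambda,\lambda'$ of a pair $(x,y)$, we often use
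$$\int\|\lambda(\cdot\mid x)-\lambda'(\cdot\mid x)\|\,d\lambda(x)\le2\|\lambda-\lambda'\|. \tag{1}$$
For a word $w\in F^r$, put $[w]=\sum_{i=1}^rb^{r-i}w_i$.

## 2. Regular vectors

### Reductions

We may assume that
$$|F|>b,\qquad F\text{ is pairwise incongruent mod }b,\qquad F\text{ affinely spans }\mathbb R^d. \tag{2}$$

Indeed, $\{[w]:w\in F^n\}$ has at least $b^{n\dim_H\mathcal X}$ elements and lies in a cube of side $O(b^n)$. For large $n$ it therefore contains more than $b^n$ vectors that are pairwise incongruent mod $b^n$. Stability for this subsystem in base $b^n$ implies stability for the original system.

Next, translate $F$ so that it contains $0$, and use a basis of the lattice $\mathbb Z^d\cap\operatorname{span}F$ as coordinates. This replaces $k$ by its image under a surjective linear map $\mathbb Z^d\to\mathbb Z^{d'}$. Such a map pulls back sets of density zero to sets of density zero.

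Assume (2) from now on. Then $2\le d$ and $|F|\le b^d$, and $w\mapsto[w]$ is injective on each $F^n$. Set
$$s=\min(2,\log_b|F|),\qquad c=(s-1)/2,$$
and define $\delta>0$ by $b^{2\delta}=2^{c/2}$. Choose a negative power $\rho$ of $b$ such that $|\langle t,f\rangle|\le1$ for all $t\in[-\rho,\rho]^d$ and $f\in F$. We consider
$$N=b^\nu,\qquad k\in\mathbb Z^d\cap[-\rho N,\rho N)^d,\qquad t=k/N,\qquad \nu\to\infty .$$

### The independent model

Let $f_j$ $(j\in\mathbb Z)$ be uniform on $F$, let $U$ be uniform on $[0,1)$, and let $V$ be Haar distributed on $\mathbb Z_b=\varprojlim\mathbb Z/b^n$, all independent. Put
$$X_n=\sum_{j=1}^nb^{-j}\langle t,f_j\rangle,\qquad Y_n=\sum_{j=0}^{n-1}b^j\langle k,f_{-j}\rangle .$$
The densities of $X_n+b^{-n}U$ and $Y_n+b^nV$ are
$$u_n(x)=b^n\,\mathbb P\big(0\le x-X_n<b^{-n}\big),\qquad v_n(y)=b^n\,\mathbb P(Y_n\equiv y \bmod b^n).$$

Call a pair of integers $(n,p)$ *admissible* if $1\le n\le p\le n+cn+1$. For such a pair, define
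$$\alpha_{n,p}(t)=\sup_{|h|\le b^{-n}}\|\mathcal L(X_n+h+b^{-p}U)-\mathcal L(X_n+b^{-n}U)\|,$$
$$\beta_{n,p}(k)=\sup_{h\in b^n\mathbb Z_b}\|\mathcal L(Y_n+h+b^pV)-\mathcal L(Y_n+b^nV)\|.$$

For $\Gamma\ge1$, call $k$ **$\Gamma$-regular** if:

- **(R1)** $\alpha_{n,p}(t),\ \beta_{n,p}(k)\le\Gamma b^{-\delta n}$ for all admissible pairs with $n\le\nu/4$;
- **(R2)** every nonzero vector of $\Lambda=\mathbb Z^d\cap k^\perp$ has length at least $N^{1/(d-1)}/\Gamma$.

Conditioning on one digit gives $\|u_{n+1}-u_n\|\le\alpha_{n,n+1}$ and $\|v_{n+1}-v_n\|\le\beta_{n,n+1}$. So for regular $k$,
$$\|u_n-u_{n'}\|+\|v_n-v_{n'}\|=O(\Gamma b^{-\delta n})\qquad(1\le n\le n'\le\nu/4). \tag{3}$$

**Lemma 1.** *For large $\nu$, the proportion of $k$ that are not $\Gamma$-regular is $O(1/\Gamma)$.*

*Proof.* **The real estimate.** Let $\mathbf X_n=\sum_{j=1}^nb^{-j}f_j$, and let $\mathbf X_n'$ be an independent copy. Since distinct words give distinct lattice points,
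$$\mathbb P(|\mathbf X_n-\mathbf X_n'|\le r)=O(r^s+b^{-sn}).$$
Majorize the indicator of $[-\rho,\rho]^d$ by a nonnegative integrable function whose Fourier transform has compact support. This gives
$$\int_{[-\rho,\rho]^d}\big|\mathbb E\exp(2\pi i\xi X_n)\big|^2dt=O(|\xi|^{-s}+b^{-sn}).$$
By Cauchy–Schwarz and Plancherel,
$$\alpha_{n,p}(t)^2\le C\int\big|\mathbb E\exp(2\pi i\xi X_n)\big|^2\min\big(b^{-2n}\xi^2,\,1,\,b^{2p}\xi^{-2}\big)\,d\xi .$$
Hence the mean of $\alpha_{n,p}^2$ over the cube is $O(b^{p-sn})=O(b^{-cn})$.

The function $\alpha_{n,p}$ is $O(b^p)$-Lipschitz in $t$. Averaging it over the points $k/N$ instead of the cube therefore changes its mean by $O(b^{p-\nu})=O(b^{-2n})$. So its mean over $k$ is $O(b^{-2\delta n})$.

**The $b$-adic estimate.** The vector $k$ is uniform modulo $b^p$. Let $\gamma$ be a character of $\mathbb Z_b$ of order $D\mid b^p$. The mean over $k$ of $|\mathbb E\gamma(Y_n)|^2$ is the probability that $[w]\equiv[w']\bmod D$, for independent uniform $w,w'\in F^n$.

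Take the largest $j\le n$ for which $\{[w]:w\in F^j\}$ has diameter less than $D$. Given all the other digits, at most one choice of the last $j$ digits of $w$ satisfies the congruence. The probability is thus $O(D^{-s}+b^{-sn})$.

The two laws in $\beta_{n,p}$ have the same Fourier coefficients at characters of order dividing $b^n$. If $D\mid b^p$ and $D\nmid b^n$, then $D>2^n$. By Parseval, the mean of $\beta_{n,p}^2$ is at most
$$C\sum_{D\mid b^p,\ D>2^n}D^{1-s}+Cb^{p-sn}=O(2^{-cn}).$$
Here we used that $\sum D^{-c}$ converges when $D$ runs over the divisors of powers of $b$. So $\beta_{n,p}$ also has mean $O(b^{-2\delta n})$. Markov's inequality, summed over admissible pairs, handles (R1).

**The lattice estimate.** Let $v\in\mathbb Z^d$ be primitive with $|v|\le N$. The lattice $\mathbb Z^d\cap v^\perp$ has covolume $|v|$ and covering radius $O(|v|)$. It therefore contains $O(N^{d-1}/|v|)$ of our vectors $k$. Summing over $|v|<N^{1/(d-1)}/\Gamma$ gives $O(N^d/\Gamma^{d-1})$. ∎

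## 3. Slices are not flat

Write $\mathbf X=\sum_{j\ge1}b^{-j}f_j$.

**Lemma 2.** *Suppose $t\in[-\rho,\rho]^d$ satisfies $\alpha_{n,p}(t)\le\Gamma b^{-\delta n}$ for all admissible pairs. Then $X=\langle t,\mathbf X\rangle$ has a density $u$, and $u_n\to u$ in $L^1$.*

*Let $\mathbf X',\mathbf X''$ be conditionally independent samples of $\mathbf X$ given $X$. Then the law $\sigma$ of $\mathbf X''-\mathbf X'$ is a symmetric, compactly supported measure on $t^\perp$, and its covariance is positive definite on $t^\perp$.*

*Proof.* As in (3), the sequence $(u_n)$ is Cauchy in $L^1$. This gives the first assertion and shows that $t\ne0$. Of the remaining assertions, only positive definiteness needs proof.

If it fails, there are $0\ne\psi\perp t$ and a bounded Borel function $g$ with $\langle\psi,\mathbf X\rangle=g(X)$ almost surely. Let $E=\{u>0\}$, which we may take to be bounded. By self-similarity, for every $w\in F^n$,
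$$b^ng\big(b^{-n}(\langle t,[w]\rangle+x)\big)=\langle\psi,[w]\rangle+g(x)\qquad\text{for a.e. }x\in E.$$
Comparing two words of the same length shows that each number $\tau=\langle t,[w]-[w']\rangle$ has the following property:
$$g(x+\tau)-g(x)\ \text{ is a.e. constant on }E\cap(E-\tau). \tag{4}$$

These numbers are dense in $[-1,1]$. To see this, take $|\tau|\le1$ and $p=n+\lfloor cn\rfloor$. For large $n$, the laws of $X_n+b^{-p}U$ and $X_n+\tau b^{-n}+b^{-p}U$ are not mutually singular. Hence $|\langle t,[w]-[w']\rangle-\tau|\le b^{n-p}$ for some $w,w'\in F^n$.

Property (4) says that
$$\iint_{(E\cap(E-\tau))^2}\big|g(x+\tau)-g(x)-g(x'+\tau)+g(x')\big|\,dx\,dx'=0.$$
This integral is continuous in $\tau$, because translation is continuous in $L^1$. So (4) holds for all $|\tau|\le1$.

Choose an interval $I$ with $|I|\le1$ and $|E\cap I|>0.9|I|$. If $|\tau|$, $|\tau'|$ and $|\tau+\tau'|$ are at most $|I|/10$, then $x$, $x+\tau$ and $x+\tau+\tau'$ all lie in $E$ for a set of $x$ of positive measure. The constant in (4) is therefore a bounded, locally additive function of $\tau$. So it equals $\lambda\tau$ near $0$, for some $\lambda$.

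By Fubini's theorem, $g(x)-\lambda x$ is constant on a subset of $E$ of positive measure. Thus $\langle\psi-\lambda t,\mathbf X\rangle$ has an atom. But $\psi-\lambda t$ is nonconstant on $F$, by (2). Lévy's theorem says that a convergent sum of independent variables has no atom if the product of their largest atom masses is zero. This is a contradiction. ∎

## 4. Regeneration implies the Theorem

Fix $\Gamma$ and let $k$ be $\Gamma$-regular. Constants may now depend on $\Gamma$. Put
$$\varepsilon_0=\frac{c}{20(d+3)},\qquad \eta=\frac{\delta\varepsilon_0}{3},$$
$$L=\lfloor\varepsilon_0\nu\rfloor,\qquad L'=(d+2)L,\qquad G=\lfloor\nu/10\rfloor,\qquad T=\nu^3.$$
For large $\nu$, the pair $(G,\,G+L'+L)$ is admissible and $G+L'+L\le\nu/4$.

For $\theta\in\mathbb R$ and $a,n\le\nu/4$, define measures on $\mathbb Z$ by
$$m_\theta^{a,n}(y)=\frac1N\,v_a(y)\,u_n\Big(\frac{\theta-y}N\Big),\qquad m_\theta=m_\theta^{L,L}.$$
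These are probability measures, because a half-open interval of length $b^{\nu-n}$ contains exactly $b^{\nu-n-a}$ integers of each class mod $b^a$. They are supported where $|\theta-y|\le2N$.

Suppose $\varphi\ge0$ has period $b^a$ and mean $\bar\varphi$, and $h\ge0$ is a compactly supported step function with total variation $\operatorname{Var}h$. Comparing Riemann sums with integrals in each residue class gives
$$\frac1N\sum_y\varphi(y)\,h\Big(\frac{\theta-y}N\Big)\le\bar\varphi\Big(\int h+\frac{b^a}N\operatorname{Var}h\Big). \tag{5}$$
Since $\operatorname{Var}u_n\le2b^n$, the last term is $O(N^{-1/2})$ in all our applications. From (3) and (5) we get
$$\|m_\theta^{a,n}-m_\theta\|=O(N^{-3\eta})\qquad(L-1\le a,n\le\nu/4), \tag{6}$$
$$\|m_\theta-m_{\theta'}\|=O(N^{-1/2})\qquad(|\theta-\theta'|\le1). \tag{7}$$

Let $D_j=\{\langle k,[w]\rangle:w\in F^j\}$. We call $b^jy+D_j$ the set of *descendants* of $y$ at time $j$.

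**Proposition 3 (regeneration).** *For all sufficiently large $\nu$, the following holds for every $\Gamma$-regular $k$. If $\theta\in\mathbb R$ and $S\subset\mathbb Z$ satisfy $m_\theta(S)\ge N^{-\eta}$, then some $y\in S$ satisfies*
$$m_{b^T\theta}(b^Ty+D_T)\ge2N^{-\eta}.$$

*Proof of the Theorem from Proposition 3.* Define
$$\Phi(\theta)=m_\theta(D_T),\qquad \Omega=\{\Phi\ge2N^{-\eta}\},\qquad \Omega^+=\Omega+[-1,1].$$
Both sets are bounded. Since $v_L$ has period $b^L$,
$$m_{b^T\theta}(b^Ty+D_T)=\Phi\big(b^T(\theta-y)\big).$$
Taking $S=\mathbb Z$ in Proposition 3 shows that $\Omega\ne\emptyset$.

By (7), $\Phi\ge N^{-\eta}$ on $\Omega^+$. Taking $S=D_T$, we find for each $\theta\in\Omega^+$ a word $w\in F^T$ with
$$b^T\big(\theta-\langle k,[w]\rangle\big)\in\Omega.$$

Let $(a',q)$ be close to $\big((\langle k,f\rangle)_f,\,1/b\big)$, and put $A_w=\sum_{i=1}^Tq^{i-T}a'_{w_i}$. If the perturbation is small enough, every $\theta\in\Omega^+$ has a word $w$ with $q^{-T}(\theta-A_w)\in\Omega^+$. Iterating gives $q^T\Omega^+\subset K(a';q)$. Since $\Omega^+$ contains an interval, $k$ is stable.

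By Lemma 1, the unstable integer vectors have upper density $O(1/\Gamma)$ for every $\Gamma$, so they have density zero. Finally, the integer points of any nonempty open cone have positive density, so every such cone contains a stable vector. ∎

Sections 5–7 prove Proposition 3. Suppose it fails along a sequence $\nu\to\infty$, with data $k,\theta,S$ depending on $\nu$. Pass to a subsequence on which $t=k/N$ converges to some $t_*$. Each $\alpha_{n,p}$ is continuous, so Lemma 2 applies to $t_*$. From now on $X$, $u$ and $\sigma$ refer to $t_*$.

For each fixed $n$, the density $u_n$ depends continuously on $t$ in $L^1$. Together with (3), this gives
$$u_L\to u\quad\text{and}\quad u_{L'}\to u\qquad\text{in }L^1. \tag{8}$$

## 5. The carry chain

We have $u_n(x)=\frac b{|F|}\sum_fu_{n-1}(bx-\langle t,f\rangle)$. Hence
$$\kappa_n(f\mid x)=\frac{b\,u_{n-1}(bx-\langle t,f\rangle)}{|F|\,u_n(x)}$$
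is a probability distribution on $F$. Here and below, a conditional law with zero denominator is taken to be uniform.

Define a Markov chain $(y_j)$ on $\mathbb Z$ as follows. Given $y_j$, put $x_j=(b^j\theta-y_j)/N$, choose a digit $e_{j+1}$ with law $\kappa_L(\cdot\mid x_j)$, and set
$$y_{j+1}=by_j+\langle k,e_{j+1}\rangle .$$
Then $x_{j+1}=bx_j-\langle t,e_{j+1}\rangle$, and $y_j$ is a descendant of $y_0$.

Let $Q$ be the law of this chain when $y_0\sim m_\theta$, and let $\pi_j$ be the $Q$-law of $y_j$. Let $P=Q(\,\cdot\mid y_0\in S)$. The two laws have the same forward transitions, and
$$P\le N^\eta Q. \tag{9}$$

**Lemma 4.** *For $j\le2T$, we have $\|\pi_j-m_{b^j\theta}\|=O(N^{-2\eta})$. For $r\le G+L'$, the $Q$-law of $(y_j;\,e_{j+1},\dots,e_{j+r})$ is within $O(N^{-2\eta})$ of the law*
$$(y,w)\longmapsto\frac1N\,v_L(y)\Big(\frac b{|F|}\Big)^ru_L\Big(b^r\,\frac{b^j\theta-y}{N}-\langle t,[w]\rangle\Big). \tag{10}$$

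*Proof.* Direct substitution shows that one step using $\kappa_n$ carries $m_\theta^{a,n}$ exactly to $m_{b\theta}^{a+1,n-1}$. By (6), each step of the chain therefore adds an error $O(N^{-3\eta})$. Since $T=\nu^3$, the first assertion follows.

The law (10) is obtained by starting from $m_{b^j\theta}^{L,L+r}$ and using $\kappa_{L+r},\dots,\kappa_{L+1}$ in turn. At each step, the joint law of state and digit has the form
$$m^{a,n}\otimes\kappa_n=\frac{b}{N|F|}\,v_a(y)\,u_{n-1}(bx-\langle t,f\rangle).$$
By (3) and (5), this is within $O(N^{-3\eta})$ of $m^{L,L}\otimes\kappa_L$. By (6), it is then within $O(N^{-3\eta})$ of $m^{a,n}\otimes\kappa_L$. So replacing all $r$ kernels by $\kappa_L$, and then the initial law by $\pi_j$, costs $O(N^{-2\eta})$. ∎

The next lemma shows that conditioning on the possibly rare event $y_0\in S$ has almost no effect on later blocks of digits.

For fixed $p\ge0$, let $\mathcal P_p$ be the partition of $\mathbb R$ into half-open intervals cut at all possible values of $X_{L+p}$ and $X_{L+p}+b^{-L-p}$. The functions $u_L(b^px-\langle t,[w]\rangle)$, for $w\in F^p$, are constant on its cells. Put $\widehat X=X_{L'}+b^{-L'}U$.

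**Lemma 5.** *The following hold under $P$, uniformly for $\nu\le j\le T$.*

*(a) The law of $(e_{j+1},\dots,e_{j+L'})$ is within $o(1)$ of uniform.*

*(b) For fixed $p$, the chain can be coupled with the independent model so that, with probability $1-o(1)$, we have $e_{j+i}=f_i$ for $1\le i\le L'$, and $x_j$ and $\widehat X$ lie in the same cell of $\mathcal P_p$.*

*(c) With probability $1-o(1)$, we have $m_{b^j\theta}(y_j)\ge1/(\nu^2N)$.*

*Proof.* (a) Apply Lemma 4 at time $j-G$ with $r=G+L'$, and sum (10) over the first $G$ digits. The result is
$$N^{-1}v_L(y)\,|F|^{-L'}u^w(x),\qquad w\in F^{L'},\quad x=(b^{j-G}\theta-y)/N.$$
Here $u^w$ is the density of $X_{G+L'+L}+b^{-G-L'-L}U$, conditioned on $(f_{G+1},\dots,f_{G+L'})=w$. By (R1), $\|u^w-u_G\|\le\Gamma b^{-\delta G}$ for every $w$.

By (5) and (1), the conditional law of the block given $y_{j-G}$ is within $O(N^{-2\eta})$ of uniform, in $Q$-mean. This conditional law is the same under $P$. Now (9) gives (a).

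(b) Couple the digits using (a). By Lemma 4 and (9), $|x_{j+L'}|\le2$ with probability $1-o(1)$. When this holds and the digits agree, $|x_j-\widehat X|\le3b^{-L'}$.

There are at most $2|F|^{L+p}$ cut points, and $u_L\le b^L$. So the probability that $\widehat X$ lies within $3b^{-L'}$ of a cut point is at most
$$\|u_{L'}-u_L\|+12\,|F|^{L+p}b^{L-L'}=o(1).$$

(c) We have $y_j\equiv\sum_{i=0}^{L-1}b^i\langle k,e_{j-i}\rangle\pmod{b^L}$. The proof of (a) applies to every block starting after time $G$, so
$$P\big(v_L(y_j)<1/\nu\big)\le1/\nu+o(1).$$
By (b) with $p=0$, and (3), we also have $P(u_L(x_j)<1/\nu)\le4/\nu+o(1)$. ∎

## 6. Going back and forth

Let
$$\Delta_j=\mathbb E_P\,\mathrm{KL}\big(P(y_j\in\cdot\mid y_0)\,\big\|\,\pi_j\big),$$
where $\mathrm{KL}$ is relative entropy. The sequence $(\Delta_j)$ is nonnegative and nonincreasing, and
$$\Delta_0=H_P(y_0)+\log\frac1{m_\theta(S)}=O(\nu).$$
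Since $T=\nu^3$, there is a time $J\in[3\nu,T]$ with
$$\Delta_{J-\nu}-\Delta_J=O(1/\nu). \tag{11}$$

Put $\ell=\lfloor\sqrt\nu\rfloor$, and let $j\in[J-\nu+\ell,\,J]$. All estimates below are uniform in such $j$.

Sample a path from $P$ and put $w'=(e_{j-\ell+1},\dots,e_j)$. Then restart the chain from $y_{j-\ell}$ at time $j-\ell$, and run it independently for $\ell$ steps to obtain a second word $w''$. Write $w|_p$ for the first $p$ letters of a word $w$.

In the independent model, let $\sigma_p$ be the joint law of two conditionally independent samples of $(f_1,\dots,f_p)$ given $X$.

**Lemma 6.** *For every fixed $p$,*
$$\big\|\mathcal L(y_0,\,y_j,\,w'|_p,\,w''|_p)-\mathcal L(y_0,y_j)\otimes\sigma_p\big\|=o(1).$$

*Proof.* **Step 1: for every fixed $p'$, the word $w'|_{p'}$ is asymptotically uniform and independent of $(y_0,y_j)$.**

The laws $P(\cdot\mid y_0)$ and $Q$ have the same forward transitions. The chain rule for relative entropy therefore gives
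$$\Delta_{j-\ell}-\Delta_j=\mathbb E_P\,\mathrm{KL}\big(P(w'\in\cdot\mid y_0,y_j)\,\big\|\,Q(w'\in\cdot\mid y_j)\big).$$
By (11) and Pinsker's inequality, these two conditional laws differ by $o(1)$ in $P$-mean.

In the independent model, let $\lambda(\cdot\mid z)$ be the law of $(f_{-\ell+1},\dots,f_0)$ given $Y_{L+\ell}\equiv z\pmod{b^{L+\ell}}$. Consider (10) at time $j-\ell$ with $r=\ell$. Its last factor depends only on the endpoint $z=b^\ell y+\langle k,[w]\rangle$. Hence, under (10), the conditional law of $w$ given $z$ is exactly $\lambda(\cdot\mid z)$. Lemma 4, (1) and (9) now give
$$\mathbb E_P\big\|P(w'\in\cdot\mid y_0,y_j)-\lambda(\cdot\mid y_j)\big\|=o(1).$$

By Lemma 5(a), the laws of $y_j$ and $Y_{L+\ell}$ modulo $b^{L+\ell}$ differ by $o(1)$. It therefore suffices to prove, in the independent model, that $(f_{-\ell+1},\dots,f_{-\ell+p'})$ is asymptotically independent of $Y_{L+\ell}+b^{L+\ell}V$.

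Put $n=\ell-p'$ and write
$$Y_{L+\ell}+b^{L+\ell}V=Y_n+h+b^\ell(Y_L'+b^LV).$$
Here $h\in b^n\mathbb Z$ is the contribution of the $p'$ digits in question, and $Y'$ is an independent copy of $Y$. Let $R=\lfloor c\ell/2\rfloor$. By (3), replacing the bracket by $Y_R'+b^RV$ costs $O(b^{-\delta R})$.

The pair $(n,\ell+R)$ is admissible for large $\nu$. By (R1), the resulting law is within $O(b^{-\delta n})$ of $\mathcal L(Y_n+b^nV)$, whatever the value of $h$. This proves Step 1.

**Step 2: the forward word.** For $w\in F^p$, put
$$\zeta_\nu(w\mid x)=\Big(\frac b{|F|}\Big)^p\frac{u_L(b^px-\langle t,[w]\rangle)}{u_{L+p}(x)},\qquad
\zeta(w\mid x)=\Big(\frac b{|F|}\Big)^p\frac{u(b^px-\langle t_*,[w]\rangle)}{u(x)} .$$
Thus $\zeta(\cdot\mid X)$ is the conditional law of $(f_1,\dots,f_p)$ given $X$. By Lemma 4, (1) and (9), the conditional law of $w''|_p$ given the original path differs from $\zeta_\nu(\cdot\mid x_{j-\ell})$ by $o(1)$ in mean.

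By (8), the numerators of $\zeta_\nu$ converge in $L^1$ to those of $\zeta$. Summing over $w$, so do the denominators. Hence $\zeta_\nu\to\zeta$ in measure with respect to $u(x)\,dx$.

Also $\widehat X\to X$ pointwise, and the density of $\widehat X$ tends to $u$ in $L^1$. Approximating $\zeta$ in $L^1(u\,dx)$ by bounded continuous functions, we conclude that
$$\mathbb E\big\|\zeta_\nu(\cdot\mid\widehat X)-\zeta(\cdot\mid X)\big\|\to0 .$$

Given $\varepsilon>0$, choose $p'\ge p$ so that $\tilde\zeta=\mathbb E[\zeta(\cdot\mid X)\mid f_1,\dots,f_{p'}]$ is within $\varepsilon$ of $\zeta(\cdot\mid X)$ in mean. By Lemma 5(b), the conditional law of $w''|_p$ given the original path is within $\varepsilon+o(1)$ of $\tilde\zeta(w'|_{p'})$ in mean.

Combining this with Step 1, the distance in the lemma is at most $2\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

## 7. Entropy on a torus

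### The torus

The lattice $\Lambda$ has covolume at most $|k|=O(N)$. By (R2) and Minkowski's second theorem, its covolume is comparable to $N$, and it has a basis whose vectors all have length comparable to $N^{1/(d-1)}$.

Let $B:\mathbb R^d\to\mathbb R^{d-1}$ be the linear map sending this basis to the standard basis and sending $k$ to $0$. Put $n_0=\lfloor\nu/(d-1)\rfloor$. The $d-1$ singular values of $b^{n_0}B$ are bounded above and away from $0$. Passing to a further subsequence,
$$b^{n_0}B\to B_*,\qquad\ker B_*=\mathbb Rt_* .$$

The homomorphism $v\mapsto Bv \bmod\mathbb Z^{d-1}$ on $\mathbb Z^d$ vanishes on $\Lambda$. Since the torus is divisible, there is a homomorphism $\chi:\mathbb Z\to\mathbb T^{d-1}$ with
$$\chi(\langle k,v\rangle)=Bv\bmod\mathbb Z^{d-1}.$$
Put $\Theta_j=\chi(y_j)$. Then
$$\Theta_{j+1}=b\,\Theta_j+Be_{j+1},\qquad |Be_{j+1}|=O(b^{-n_0}). \tag{12}$$

Let $\mathcal D_i$ be the partition into $b$-adic cubes of side $b^{-i}$. For a torus-valued variable $\Theta$, write $H_i(\Theta)=H_P(\mathcal D_i(\Theta)\mid y_0)$.

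**Lemma 7.** *There is a constant $C_1$ with the following property. For every integer $\omega\ge1$ there is an integer $a\ge 1$ such that, with $i=n_0-\ell-a$,*
$$H_{i+\omega}(\Theta_j)-H_i(\Theta_j)\ge(d-1)\,\omega\log b-C_1$$
*for all large $\nu$ and all $j\in[J-\nu+\ell,\,J]$.*

*Proof.* Let $\mathcal N$ be the centred Gaussian law with the same covariance as $B_*\sigma$. By Lemma 2 it is nondegenerate.

If $Z\sim\mathcal N$, then $Z$ has bounded density, and $H(\mathcal D_0(x+Z))$ is bounded uniformly in $x$. So there is a constant $C_0$, independent of $\omega$, such that
$$H\big(\mathcal D_\omega(x+Z)\mid\mathcal D_0(x+Z)\big)\ge(d-1)\,\omega\log b-C_0\qquad(x\in\mathbb R^{d-1}). \tag{13}$$

Fix $\omega$. The left side of (13) is periodic in $x$. It is a sum, over unit cubes, of nonnegative continuous functions of finitely many cube masses, and $\mathcal N$ gives no mass to cube boundaries. By Fatou's lemma and compactness, there is $\varepsilon>0$ such that (13) holds, with $C_0+1$ in place of $C_0$, for every law within Lévy–Prokhorov distance $\varepsilon$ of $\mathcal N$.

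By the central limit theorem, we can choose $r=b^{2a}$ so that $r^{-1/2}$ times a sum of $r$ independent samples of $B_*\sigma$ has law within $\varepsilon/2$ of $\mathcal N$.

Define a Markov chain $z_0,\dots,z_r$ with $z_0=y_j$. Given $y_0$ and $z_{n-1}$, sample $(w',w'')$ from its conditional law in §6 given $y_0$ and $y_j=z_{n-1}$. Then set
$$z_n=z_{n-1}+\langle k,[w'']-[w']\rangle,\qquad \xi_n=b^{-\ell}\big([w'']-[w']\big).$$
The restarted path in §6 has the same law as the original one. So, given $y_0$, **every $z_n$ has exactly the law of $y_j$**. Moreover,
$$\chi(z_r)=\chi(z_0)+b^{-i}Z,\qquad Z=b^{n_0}B\,\frac{\xi_1+\dots+\xi_r}{\sqrt r}. \tag{14}$$

Apply Lemma 6 at each of the $r$ steps. For fixed $p$, the $r$ pairs of $p$-letter prefixes are, up to $o(1)$ in total variation, independent samples of $\sigma_p$ that are also independent of $(y_0,z_0)$. These prefixes determine each $\xi_n$ up to $O(b^{-p})$. In the same way, a sample of $\sigma_p$ approximates a sample of $\sigma$ up to $O(b^{-p})$.

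Choose $p$ large in terms of $r$ and $\varepsilon$. Then, with probability $1-o(1)$, the conditional law of $Z$ given $(y_0,z_0)$ is within $\varepsilon$ of $\mathcal N$.

The variable $Z$ is bounded and $i\to\infty$, so reduction modulo $\mathbb Z^{d-1}$ identifies no two of the relevant cubes in (14). Since conditioning decreases entropy,
$$\begin{aligned}
H_{i+\omega}(\Theta_j)-H_i(\Theta_j)
&\ge H\big(\mathcal D_{i+\omega}(\chi(z_r))\mid\mathcal D_i(\chi(z_r)),\,y_0,\,z_0\big)\\
&\ge(d-1)\,\omega\log b-C_0-1-o(1).
\end{aligned}$$
Take $C_1=C_0+2$. ∎

### End of the proof of Proposition 3

Fix $\omega$, and take $i$ from Lemma 7. We transfer the entropy found at different times to different scales at the single time $J$.

Let $0\le n\le i$ and $j=J-(i-n)$. This $j$ lies in the range of Lemma 7. By (12),
$$\Theta_J=b^{i-n}\Theta_j+O(b^{-n-\ell-a}).$$
For large $\nu$ the error is smaller than $b^{-n-\omega}$. So at each of the levels $n$ and $n+\omega$, the cubes containing $\Theta_J$ and $b^{i-n}\Theta_j$ determine each other up to $3^{d-1}$ choices.

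The quantity $H_{n+\omega}(b^{i-n}\Theta_j)-H_n(b^{i-n}\Theta_j)$ is the entropy of the digits of $\Theta_j$ in places $i+1,\dots,i+\omega$, conditioned on $y_0$ and on the digits in places $i-n+1,\dots,i$. Conditioning on all of the first $i$ digits can only decrease it. Lemma 7 therefore gives
$$H_{n+\omega}(\Theta_J)-H_n(\Theta_J)\ge(d-1)\,\omega\log b-C_2,\qquad C_2=C_1+2(d-1)\log3 .$$

Sum this over the multiples $n$ of $\omega$ with $n+\omega\le i$. Since $(d-1)\,i\log b=(1-o(1))\log N$, a sufficiently large fixed $\omega$ yields
$$H_i(\Theta_J)\ge(1-\eta/4)\log N\qquad\text{for large }\nu. \tag{15}$$

Let $\mathcal G=\{y:\ m_{b^J\theta}(y)\ge1/(\nu^2N)\}$. Choose $y\in S$ with the largest number of time-$J$ descendants in $\mathcal G$, and call this number $M$. By Lemma 5(c), $P(y_J\notin\mathcal G)=o(1)$. The partition $\mathcal D_i$ of the torus has at most $N$ cells, so
$$H_i(\Theta_J)\le\log2+\log M+o(\log N).$$
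Comparing with (15) gives $M\ge N^{1-\eta/2}$. Hence
$$m_{b^J\theta}(b^Jy+D_J)\ge N^{-\eta/2}/\nu^2 .$$

A path that lies in $b^Jy+D_J$ at time $J$ lies in $b^Ty+D_T$ at time $T$. Thus
$$\pi_T(b^Ty+D_T)\ge\pi_J(b^Jy+D_J).$$
Applying Lemma 4 at both times, we obtain
$$m_{b^T\theta}(b^Ty+D_T)\ge N^{-\eta/2}/\nu^2-O(N^{-2\eta})\ge2N^{-\eta}$$
for large $\nu$. This contradicts the assumed failure. Proposition 3 and the Theorem are proved. ∎

## 8. Proofs of the corollaries

If $F$ is pairwise incongruent mod $b$, then $\dim_H\mathcal X=\log_b|F|$.

For Corollary B, take $F$ to be the standard basis of $\mathbb Z^M$.

For Corollary C, take $\mathcal X=A\times A'$, whose dimension exceeds $1$. Since the stable vectors form an open dense cone, $(1,t)$ is stable for an open dense set of $t$.

For Corollary A, take $F=\{0,1\}^m$. If $2^m<b$, the subsum set is perfect and has dimension less than $1$, which proves (1). Statement (2) is the Theorem.

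For (3), recall Kakeya's criterion. The subsum set of a convergent series with positive nonincreasing terms is a finite union of intervals if and only if all but finitely many terms are at most the sum of the terms following them.

Given $k\in(0,\infty)^m$, multiply its coordinates by powers of $b$ and reorder them to obtain
$$\tilde k_1\ge\dots\ge\tilde k_m>\tilde k_1/b.$$
This changes only finitely many terms of the series. Kakeya's criterion becomes
$$\tilde k_i\le\sum_{l>i}\tilde k_l+\frac{\tilde k_1+\dots+\tilde k_m}{b-1}\qquad(1\le i\le m). \tag{16}$$

Let $\mathcal C_{m,b}$ be the set of $k\in(0,1]^m$ for which (16) fails. The condition is scale invariant, and the boundary of $\mathcal C_{m,b}$ lies in countably many hyperplanes. So the positive integer vectors violating (16) have density $\operatorname{vol}(\mathcal C_{m,b})$. By (2) and the Guthrie–Nymann theorem, all of them outside a set of density zero give Cantorvals. No other vector gives a Cantorval.

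Suppose $b\le m+1$. Following any term $x$ of the normalized series, each of the $m$ geometric progressions contributes at least $x/(b-1)$ to the tail. So (16) always holds.

Suppose $b>m+1$. Then the last inequality in (16) fails near $(1,\dots,1)$, so $\operatorname{vol}(\mathcal C_{m,b})>0$. ∎

For example, [PVV] presents $(1,4,16;1/5)$ as a new Cantorval. Corollary A shows that this behaviour is typical: in each of the bases $5$, $6$ and $7$, asymptotically all positive integer triples violating (16) give Cantorvals.
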